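\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{{\bf 1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Nc}{{\mathcal N}}
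\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\ug}{{\mathfrak u}}
\newcommand{\mg}{{\mathfrak m}}
\newcommand{\U}{{\rm U}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ie}{{\rm i}}
\newcommand{\de}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\sa}{{\rm sa}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Closed unitary orbits versus spectral gaps]{Closed unitary orbits versus spectral gaps\\ of arbitrary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the orbit of an arbitrary bounded operator, or finite tuple of operators, $a$ under the unitary group of an arbitrary symmetrically normed ideal $\Jc$ of compact operators.
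The orbit is always a real analytic Banach manifold, which answers a question of Belti\c t\u a and Larotonda.
It is closed in $a+\Jc$ if and only if it has local cross-sections, if and only if it is an embedded submanifold, and we determine when this happens.
If the upper Boyd index of $\Jc$ is infinite, the condition is that $C^*(a)$ be finite dimensional.
If that index is finite, the condition is that $a$ have a spectral gap on the Hilbert--Schmidt operators, which is strictly weaker.
We also solve the problem when the topology of the orbit comes from a second ideal.
For compact normal operators this reduces to the finite-rank criterion of Belti\c t\u a and Larotonda.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The orbit of a Hilbert space operator $a$ under the full unitary group is norm closed exactly when $C^*(a)$ is finite dimensional \cite{Vo76}.
The same condition governs local cross-sections \cite{DF79} and the submanifold property \cite{AS91}.
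For the unitary groups attached to operator ideals, these questions have been studied mainly for self-adjoint or normal operators; see \cite{BR05,AL10,ALR10,CD13}, and also \cite{GKMS18}.
The most general result known to us is due to Belti\c t\u a and Larotonda \cite[Th.~3.16]{BL}: for a normal operator in a proper symmetrically normed ideal, each of these properties amounts to finite rank.
Outside the normal case we know only of the partial results on idempotents in \cite{ACM}.
Here we drop both normality and compactness, and we give the answer for all operators and all symmetrically normed ideals.
It is not the answer that the earlier results suggest, since for many ideals there are closed orbits with $\dim C^*(a)=\infty$.

To describe the setting, let $\Jc\subsetneqq\Bc(\Hc)$ be a symmetrically normed ideal and let $\U_\Jc$ be the group of unitaries in $\one+\Jc$.
For $a\in\Bc(\Hc)$ put $\pi(u):=uau^*$ and $\Oc_\Jc(a):=\pi(\U_\Jc)$.
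We give the orbit the topology of $a+\Ic$, where $\Ic\subseteq\Bc(\Hc)$ is any symmetrically normed ideal containing $[\Jc,a]$.
One may always take $\Ic=\Jc$ or $\Ic=\Bc(\Hc)$, and also any $\Ic$ that contains $a$.
The properties at issue, most of which are listed in \cite{BL}, are the following:
\begin{enumerate}
\item\label{c1} $\Oc_\Jc(a)$ is closed in $a+\Ic$.
\item\label{c2} $\Oc_\Jc(a)$ is locally closed in $a+\Ic$.
\item\label{c3} $\Oc_\Jc(a)$ is not meagre in itself.
\item\label{c4} $\pi\colon\U_\Jc\to\Oc_\Jc(a)$ is open.
\item\label{c5} $\pi$ admits continuous local cross-sections.
\item\label{c6} the differential $\pi_{*\one}$ has closed range in $\Ic$.
\item\label{c7} $\Oc_\Jc(a)$ is an embedded submanifold of $a+\Ic$.
\end{enumerate}

Section~\ref{sec:orbit} shows that the orbit, with its quotient topology, is always a real analytic Banach manifold (Theorem~\ref{manifold}).
In \cite{BL} this was obtained for normal $a$ when $\Jc$ is a dual ideal, and for compact normal $a$ when $\Jc$ is arithmetically mean closed.
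It was asked in \cite[Rem.~3.19]{BL} whether the latter hypothesis on $\Jc$ is needed; thus it is not.
We then prove that \eqref{c1}--\eqref{c7} are always equivalent (Theorem~\ref{equiv}), with no separability or duality assumption on the ideals.

Sections \ref{sec:range} and \ref{sec:class} decide when these properties hold.
Write $a=a_1+\ie a_2$ with $a_j=a_j^*$.
We say that $a$ has a \emph{spectral gap} if $0$ is not an accumulation point of the spectrum of $x\mapsto\sum_j[[x,a_j],a_j]$ on the Hilbert--Schmidt class.
Let $q_\Jc$ be the upper Boyd index of $\Jc$.
For $\Ic=\Jc$ our main result (Theorem~\ref{main}) reads
$$
\eqref{c1}\text{--}\eqref{c7}\iff
\begin{cases}
\dim C^*(a)<\infty &\text{if }q_\Jc=\infty,\\
a\text{ has a spectral gap} &\text{if }q_\Jc<\infty.
\end{cases}
$$
For general $\Ic$ one must add that $\Jc$ is a closed subspace of $\Ic$, unless $a$ is a scalar plus a finite-rank operator.
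So, as $\Jc$ varies, only two classes of operators with closed orbit in $a+\Jc$ occur.
The compact operators and the Macaev ideal give the first, and the Schatten ideals with $1\le p<\infty$ all give the second.
The two conditions agree when $C^*(a)$ is of type~I, for instance when $a$ is essentially normal (Corollary~\ref{typeI}), but not in general (Example~\ref{free}).
Everything is proved for finite tuples, which also yields a description of Kazhdan's property~(T) by closed orbits (Corollary~\ref{T}).

\section{Definitions and background}

\begin{notation}
The complex Hilbert space $\Hc$ is separable and infinite dimensional.
We write $\Fc$, $\Kc$ and $\Sg_p$ for the finite-rank, compact and Schatten ideals, $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms.
The self-adjoint part of a set $S$ is $S^\sa$, and $x_\pm$ are the positive and negative parts of $x=x^*$.
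For $x\in\Kc$ with singular values $s_1(x)\ge s_2(x)\ge\cdots$, the Ky Fan means
$$
\mu_n(x):=\frac1n\sum_{k=1}^ns_k(x)
$$
are unitarily invariant norms, and
\begin{equation}\label{kyfan}
s_n(x)\le\mu_n(x)\le\min\{n^{-1}\|x\|_1,\ n^{-1/2}\|x\|_2,\ \|x\|\}.
\end{equation}
Moreover $|\Tr(px)|\le n\mu_n(x)$ for each projection $p$ of rank $n$.
\end{notation}

\begin{definition}
By a \emph{symmetrically normed ideal} we mean a nonzero ideal $\Jc\subseteq\Bc(\Hc)$ with a complete norm that equals $1$ on rank-one projections and satisfies $\|bxc\|_\Jc\le\|b\|\,\|x\|_\Jc\|c\|$.
It is \emph{proper} if $\Jc\ne\Bc(\Hc)$, and then $\Jc\subseteq\Kc$.
\end{definition}

We use the following standard facts \cite[Ch.~II--III]{GK69}.
One has $\|x\|\le\|x\|_\Jc=\|x^*\|_\Jc\le\|x\|_1$.
If $\Jc$ is proper, $y\in\Jc$ and $s_n(x)\le s_n(y)$ for all $n$, then $x\in\Jc$ and $\|x\|_\Jc\le\|y\|_\Jc$.
Compressing to the supports of $x_\pm$, one deduces
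\begin{equation}\label{order}
-y\le x\le y\in\Jc\implies x\in\Jc\text{ and }\|x\|_\Jc\le2\|y\|_\Jc.
\end{equation}
For a sequence $\alpha\ge0$, let $\|\alpha\|_\Jc$ be the norm of the corresponding diagonal operator, or $\infty$ if that operator is not in $\Jc$.
This quantity is monotone and, by completeness, countably subadditive.
We write $\varphi(n)$ for the norm in $\Jc$ of a projection of rank $n$.

\begin{definition}[Boyd indices]
Let $\Jc$ be proper, and let $D_m\alpha:=(\alpha_{\lceil n/m\rceil})_{n\ge1}$ be the sequence that repeats each term of $\alpha$ exactly $m$ times.
Set
$$
\gamma(m):=\inf_{\|\alpha\|_\Jc=1}\|D_m\alpha\|_\Jc,\qquad
\beta(m):=\sup_{\|\alpha\|_\Jc=1}\|D_m\alpha\|_\Jc ,
$$
so that $1\le\gamma(m)\le\beta(m)\le m$.
The \emph{upper} and \emph{lower Boyd indices} (cf.~\cite{Bo69}) are defined by
$$
\frac1{q_\Jc}:=\lim_{m\to\infty}\frac{\log\gamma(m)}{\log m},\qquad
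\frac1{p_\Jc}:=\lim_{m\to\infty}\frac{\log\beta(m)}{\log m}.
$$
Since $\gamma$ is nondecreasing and supermultiplicative, there are two possibilities: either $q_\Jc=\infty$ and $\gamma\equiv1$, or $q_\Jc<\infty$ and $\gamma(m)\to\infty$.
Also, $p_\Jc>1$ means that $\beta(m)=O(m^\theta)$ for some $\theta<1$.
\end{definition}

Both indices of $\Sg_p$ equal $p$.
For $\Kc$, and for the Macaev ideal with norm $\sum_ns_n(x)/n$, one has $\varphi(mn)/\varphi(n)\to1$ as $n\to\infty$, so $q_\Jc=\infty$.

\begin{lemma}\label{hardy}
Let $\Jc$ be proper and $x\in\Jc$.
\begin{enumerate}[{\rm(i)}]
\item $\varphi(n)\mu_n(x)\le\|x\|_\Jc$ and $\|(s_{mn}(x))_n\|_\Jc\le\|x\|_\Jc/\gamma(m)$.
\item $\|(\mu_n(|x|^{1/2})^2)_n\|_\Jc\le6\|x\|_\Jc$.
\item If $p_\Jc>1$, then $\|(\mu_n(x))_n\|_\Jc\le c_\Jc\|x\|_\Jc$ with $c_\Jc$ independent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s:=(s_n(x))_n$.
For (i), average the cyclic permutations of $(s_1,\dots,s_n)$, and note that $D_m((s_{mn})_n)\le s$.
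Every nonincreasing $\alpha\ge0$ satisfies
$$
\frac1n\sum_{k=1}^n\alpha_k=\int_0^1\alpha_{\lceil nt\rceil}\,\de t\le\sum_{l\ge1}2^{-l}(D_{2^l}\alpha)_n .
$$
Taking $\alpha=s$ gives (iii).
Taking $\alpha=s^{1/2}$ and $c:=\sum_{l\ge1}2^{-l/2}$, the Cauchy--Schwarz inequality gives
$\mu_n(|x|^{1/2})^2\le c\sum_{l\ge1}2^{-3l/2}(D_{2^l}s)_n$.
Now (ii) follows from $\beta(2^l)\le2^l$ and $c^2<6$.
\end{proof}

\begin{notation}[tuples]
From now on $a=(a_1,\dots,a_d)$ is a tuple of self-adjoint operators, rescaled so that $\|a_j\|\le1$, and $C^*(a)$ is the unital $C^*$-algebra they generate.
A non-self-adjoint operator is identified with the pair of its real and imaginary parts.
This identification commutes with unitary conjugation and is a real linear homeomorphism $\Ic\simeq(\Ic^\sa)^2$ for every symmetrically normed ideal $\Ic$.
We put
$$
\delta_jx:=[x,a_j],\qquad\delta x:=(\delta_1x,\dots,\delta_dx),\qquad
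\Nc:=\{x\in\Kc\mid\delta x=0\}.
$$
Note that $\delta_j(x^*)=-(\delta_jx)^*$ and that $\Nc$ is a $C^*$-algebra.
The norm of a tuple is the sum of the norms of its entries.
\end{notation}

\begin{remark}[the conditional expectation]\label{expect}
Let $\Hc_0$ be the orthogonal complement of all finite-dimensional reducing subspaces of $a$.
It is either zero or infinite dimensional, and
$$
\Hc=\Hc_0\oplus\bigoplus_{k\in\Lambda}(\CC^{n_k}\otimes\Hc_k),\qquad
a=a|_{\Hc_0}\oplus\bigoplus_{k\in\Lambda}(a^{(k)}\otimes\one),
$$
where $\Lambda\subseteq\{1,2,\dots\}$ and the $a^{(k)}$ are pairwise inequivalent irreducible tuples of matrices.
If $\dim C^*(a)=\infty$, then $\Hc_0\ne\{0\}$ or $\Lambda$ is infinite.
For each $k\in\Lambda$ we fix an irreducible subspace $\Lc_k=\CC^{n_k}\otimes\zeta_k$, with orthogonal projection $P_k$.
Every $y\in\Nc$ vanishes on $\Hc_0$, by the spectral theorem for compact self-adjoint operators.
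By Schur's lemma,
\begin{equation}\label{schur}
P_kyP_k\in\CC P_k,\qquad P_lyP_k=0\quad(k\ne l,\ y\in\Nc).
\end{equation}
Represent the compact group $\prod_k\U(n_k)$ by the operators $g=0\oplus\bigoplus_k(g_k\otimes\one)$, and use its Haar measure to define
$$
Ex:=\int gxg^*\,\de g\qquad(x\in\Kc).
$$
If $x$ belongs to $\Kc$, $\Sg_1$ or $\Sg_2$, the integrand is continuous in that space.
Hence $E$ is a positive projection of $\Kc$ onto $\Nc$, contractive for $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ and each $\mu_n$.
On $\Sg_2$ it is the orthogonal projection onto $\Nc\cap\Sg_2$.
A general ideal need not be invariant under $E$; see \cite[\S2]{BL}.
\end{remark}

\begin{definition}[spectral gap]
Let $\Delta:=\sum_j\delta_j^2$.
Each $\delta_j$ is self-adjoint on $\Sg_2$, so $\Delta$ is positive there, with kernel $\Nc\cap\Sg_2$ and quadratic form
$\Ec(x):=\sum_j\|\delta_jx\|_2^2$.
The tuple $a$ has a \emph{spectral gap} if there is $\kappa>0$ with
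\begin{equation}\label{gap}
\kappa\|x-Ex\|_2^2\le\Ec(x)\qquad(x\in\Sg_2).
\end{equation}
\end{definition}

\section{Unitary orbits of arbitrary operators}
\label{sec:orbit}

This section constructs the manifold structure of the orbit (Theorem~\ref{manifold}) and proves the equivalence of \eqref{c1}--\eqref{c7} (Theorem~\ref{equiv}).

\begin{definition}[orbit and ambient space]\label{setting}
Let $\Jc$ be a proper symmetrically normed ideal, and let $\Ic$ be a symmetrically normed ideal with $\delta(\Jc)\subseteq\Ic^d$.
The map $\delta\colon\Jc\to\Ic^d$ is bounded by the closed graph theorem.
For a $*$-algebra $\Rc$ of operators, $\U_\Rc$ denotes the group of unitaries in $\one+\Rc$, and $\ug_\Rc:=\ie\Rc^\sa$.
For $u\in\U_\Jc$ we have
$$
\pi(u)=u\cdot a:=(ua_ju^*)_j=a+(\delta u)u^*.
$$
Hence $\Oc=\Oc_\Jc(a):=\pi(\U_\Jc)$ lies in the affine Banach space $\Xc:=a+(\Ic^\sa)^d$, which is the space $a+\Ic$ of the introduction.
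The group $\U_\Jc$ acts on $\Xc$ by isometries, $\pi$ is continuous, $\|u\cdot a-a\|_\Ic=\|\delta u\|_\Ic$, and $\pi_{*\one}=\delta|_{\ug_\Jc}$.

As in \cite{BL}, an \emph{embedded submanifold} of $\Xc$ is the image of a Banach manifold under a smooth map that is a homeomorphism onto its image and has injective tangent maps with closed ranges.
It \emph{splits} if these ranges are complemented.
\end{definition}

Put $\|x\|_{\Jc/\Nc}:=\inf\{\|x-y\|_\Jc\mid y\in\Nc\cap\Jc\}$.
By the open mapping theorem, and by taking real and imaginary parts, \eqref{c6} is equivalent to the existence of $C>0$ with
\begin{equation}\label{CR}
\|x\|_{\Jc/\Nc}\le C\|\delta x\|_\Ic
\end{equation}
for all $x\in\Jc$, or equivalently (with another constant) for all $x\in\Jc^\sa$.

\subsection{The smooth structure of the orbit}

The construction in \cite[Th.~3.18]{BL} needs $E(\Jc)\subseteq\Jc$ in order to complement the isotropy algebra.
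We avoid this by passing to a larger group with the same orbit.
An enlargement of $\U_\Kc$ by diagonal unitaries was used, for metric purposes, in \cite{BV17}.

\begin{theorem}\label{manifold}
For every tuple $a$ and every proper symmetrically normed ideal $\Jc$, the orbit $\Oc$ has a structure of real analytic manifold, modeled on $\ug_\Jc/(\ug_\Jc\cap\Nc)$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item The action of $\U_\Jc$ on $\Oc$ is analytic, and $\pi$ has surjective tangent maps.
\item For the manifold topology, $\pi$ has continuous local cross-sections. In particular that topology is the quotient topology.
\item The inclusion $\Oc\hookrightarrow\Xc$ is analytic and has injective tangent maps. The range of the tangent map at $a$ is $\delta(\ug_\Jc)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Rc:=\Jc+\Nc\subseteq\Kc$, with the norm
$$
\|z\|_\Rc:=\inf\{\|x\|_\Jc+\|y\|\mid z=x+y,\ x\in\Jc,\ y\in\Nc\}\ge\|z\|.
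$$
This space is complete, being a quotient of $\Jc\oplus\Nc$, and it is a Banach $*$-algebra because $\Jc$ is an ideal.
So $\U_\Rc$ is a Banach--Lie group with Lie algebra $\ug_\Rc=\ug_\Jc+\ug_\Nc$, the logarithm being a chart at $\one$.
On $\Nc$ the new norm is the operator norm.
Therefore $E$ is a contractive projection of $\Rc$ onto $\Nc$, whether or not it preserves $\Jc$.
Thus $\ug_\Rc=\ug_\Nc\oplus\mg$ with $\mg:=\ug_\Rc\cap\Ker E$.
The logarithmic chart carries $\U_\Nc$ to $\ug_\Nc$, so $\U_\Nc$ is a Lie subgroup of $\U_\Rc$ with complemented Lie algebra.

For $x\in\ug_\Jc$ and $y\in\ug_\Nc$, every term in the expansion of $\ee^{x+y}-\ee^y$ contains a factor $x$.
This series converges in $\Jc$, uniformly on bounded sets.
Hence
\begin{equation}\label{factor}
\ug_\Jc\times\ug_\Nc\to\U_\Jc,\qquad(x,y)\mapsto\ee^{x+y}\ee^{-y},
\end{equation}
is well defined and continuous.
Since $\U_\Nc$ normalizes $\U_\Jc$, the product $G:=\U_\Jc\U_\Nc$ is a subgroup of $\U_\Rc$.
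It contains $\exp\ug_\Rc$ by \eqref{factor}, so it is open.
We have $G\cdot a=\Oc$, and the isotropy group of $a$ in $G$ is $\U_\Nc$.

The quotient of a Banach--Lie group by a Lie subgroup with complemented Lie algebra is an analytic manifold, with an analytic action, and the quotient map is a submersion \cite[Th.~4.19]{Be06}.
We apply this to $\Oc=G/\U_\Nc$.
The map $z\mapsto\ee^z\cdot a$ is then a diffeomorphism from a neighborhood of $0$ in
$\mg\simeq\ug_\Rc/\ug_\Nc\simeq\ug_\Jc/(\ug_\Jc\cap\Nc)$ onto a neighborhood of $a$.

(i) The inclusion $\U_\Jc\to G$ is analytic, and $\ug_\Jc\to\ug_\Rc/\ug_\Nc$ is onto.

(ii) By the Bartle--Graves theorem \cite{BG52}, a bounded linear surjection of Banach spaces has a continuous right inverse vanishing at $0$.
So each $z\in\ug_\Rc$ can be written as $x(z)+y(z)$, where $x(\cdot)\in\ug_\Jc$ and $y(\cdot)\in\ug_\Nc$ are continuous and vanish at $0$.
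By \eqref{factor}, the formula $\ee^z\cdot a\mapsto\ee^z\ee^{-y(z)}$, for small $z\in\mg$, defines a continuous cross-section of $\pi$ near $a$.
Its translates are cross-sections near the other points.

(iii) The map $\delta\colon\Rc\to\Ic^d$ is bounded, since it vanishes on $\Nc$.
Hence $g\mapsto a+\delta(g-\one)g^*$ is analytic from $G$ to $\Xc$, and it descends to $G/\U_\Nc$.
Its differential at $\one$ has kernel $\ug_\Nc$ and range $\delta(\ug_\Jc)$.
The other points are handled by equivariance.
\end{proof}

We do not assert that $\ug_\Jc\cap\Nc$ is complemented in $\ug_\Jc$.
By (iii), condition \eqref{c6} says exactly that this manifold is immersed in $\Xc$.

\subsection{The quotient topology and the norm topology}

From now on $\Oc$ carries the topology of $\Xc$ unless stated otherwise.
For separable $\Jc$, the implication \eqref{c3}$\Rightarrow$\eqref{c4} is an instance of Effros' theorem \cite{Ef65}.
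In general $\U_\Jc$ is separable only for the operator norm, and the next lemma makes up for this by a scaling argument.

\begin{lemma}\label{baire}
Condition \eqref{c3} implies \eqref{c6}.
\end{lemma}

\begin{proof}
Since $\U_\Jc\subseteq\one+\Kc$, we can cover $\U_\Jc$ by countably many subsets $B_i$, each bounded for $\|\cdot\|_\Jc$ and of diameter at most $1/4$ for $\|\cdot\|$.
By \eqref{c3}, the closure in $\Oc$ of some $B_i\cdot a$ contains a nonempty open set.
Choose $u_0\in B_i$ with $u_0\cdot a$ in that set, and put $B:=u_0^*B_i$.
There are then $\rho,M>0$ such that the closure of $B\cdot a$ contains $\{b\in\Oc\mid\|b-a\|_\Ic<\rho\}$, and
$$
\|u-\one\|\le1/4,\qquad\|u-\one\|_\Jc\le M\qquad(u\in B).
$$

Let $x\in\Jc^\sa$ with $\|x\|\le1/2$ and $\|\delta x\|_\Ic<\rho/2$, and set $w:=(\one-x^2)^{1/2}+\ie x\in\U_\Jc$.
The binomial series and the Leibniz rule give
$$
\|\delta((\one-x^2)^{1/2})\|_\Ic\le\frac{\|x\|}{(1-\|x\|^2)^{1/2}}\|\delta x\|_\Ic\le\|\delta x\|_\Ic,
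$$
so $\|w\cdot a-a\|_\Ic<\rho$.
Given $\theta>0$, choose $u\in B$ with $\|w\cdot a-u\cdot a\|_\Ic<\theta$.
Then $v:=u^*w$ satisfies $\|\delta v\|_\Ic<\theta$.
The operator $z:=\im(w-v)=\im((u-\one)v)\in\Jc^\sa$ has $\|z\|\le1/4$ and $\|z\|_\Jc\le M$.
Since $x-z=\im v$, we also have $\|\delta x-\delta z\|_\Ic<\theta$.

Applying this to $x/(2t)$, we get the following statement for all $t,\theta>0$.
If $x\in\Jc^\sa$, $\|x\|\le t$ and $\|\delta x\|_\Ic<\rho t$, then there is $z\in\Jc^\sa$ with
\begin{equation}\label{halve}
\|z\|\le t/2,\qquad\|z\|_\Jc\le2Mt,\qquad\|\delta x-\delta z\|_\Ic<\theta.
\end{equation}
Now take any $x\in\Jc^\sa$ with $\|\delta x\|_\Ic<\rho$, and an integer $k\ge0$ with $\|x\|\le2^k$.
Use \eqref{halve} successively with $t=2^k,2^{k-1},\dots,1$, each time on the output of the preceding step.
This is legitimate as long as the errors add up to less than $\rho-\|\delta x\|_\Ic$.
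The last output $z$ has $\|z\|_\Jc\le2M$, and $\delta z$ is as close to $\delta x$ as we please.

Let $Y$ be the closure of $\delta(\Jc^\sa)$.
We have shown that the closure of the image of a ball of $\Jc^\sa$ contains a ball of $Y$ centered at $0$.
By the successive approximation step of the open mapping theorem, $\delta(\Jc^\sa)=Y$.
\end{proof}

The second half of the next proof is Fialkow's infinite product argument \cite[Prop.~2.1]{Fi78}, also used in \cite{BL}.

\begin{lemma}\label{open}
Condition \eqref{c6} implies \eqref{c4}, and \eqref{c4} implies \eqref{c1}.
\end{lemma}

\begin{proof}
Assume \eqref{c6}, and let $u_n\cdot a\to a$ with $u_n\in\U_\Jc$.
By \eqref{CR} there are $y_n\in\Jc$ commuting with $a$ such that $\|u_n-\one-y_n\|_\Jc\to0$.
Then $g_n:=u_n(\one+y_n)^*\to\one$ in $\one+\Jc$, and $g_n^*g_n$ commutes with $a$.
For large $n$ the operator $v_n:=g_n(g_n^*g_n)^{-1/2}$ belongs to $\U_\Jc$, and $v_n\to\one$ there.
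As $u_n^*v_n$ commutes with $a$, we have $v_n\cdot a=u_n\cdot a$.
So $\pi$ is open at $\one$, hence everywhere.

Assume \eqref{c4}, and let $b_n\in\Oc$ converge to $b\in\Xc$.
The action is isometric and $\|\cdot\|_\Jc$ is invariant under conjugation.
So, after passing to a subsequence, we can write $b_{n+1}=w_n\cdot b_n$ with $w_n\in\U_\Jc$ and $\|w_n-\one\|_\Jc<2^{-n}$.
The products $w_n\cdots w_1$ converge to some $w\in\U_\Jc$, and $b=w\cdot b_1\in\Oc$.
\end{proof}

\begin{theorem}\label{equiv}
In the setting of Definition~\ref{setting}, conditions \eqref{c1}--\eqref{c7} are equivalent.
\end{theorem}

\begin{proof}
Locally closed subsets of $\Xc$ are Baire spaces.
Together with Lemmas \ref{baire} and \ref{open}, this gives
\eqref{c1}$\Rightarrow$\eqref{c2}$\Rightarrow$\eqref{c3}$\Rightarrow$\eqref{c6}$\Rightarrow$\eqref{c4}$\Rightarrow$\eqref{c1}.
When these conditions hold, the norm topology of $\Oc$ is the quotient topology, so Theorem~\ref{manifold} yields \eqref{c5} and \eqref{c7}.
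Conversely, \eqref{c5} implies \eqref{c4}, and \eqref{c7} implies \eqref{c3} since Banach manifolds are Baire spaces.
\end{proof}

\section{Closed range and spectral gap}
\label{sec:range}

In this section $\Ic=\Jc$, and we determine when \eqref{CR} holds (Propositions \ref{infinite}, \ref{necessary} and \ref{sufficient}).
The ideal $\Jc$ is proper, except in the first lemma.

\begin{lemma}\label{finite}
Let $\Jc$ be any symmetrically normed ideal.
Suppose there is a bounded operator $R$ on $\Jc$ that commutes with the involution and satisfies $\delta R\Delta=\delta$.
Then $\delta(\ug_\Jc)$ is closed and complemented in $(\Jc^\sa)^d$.
Such an $R$ exists if $\dim C^*(a)<\infty$.
\end{lemma}

\begin{proof}
The map $w\mapsto\delta R(\sum_j\delta_jw_j)$ is a bounded projection of $(\Jc^\sa)^d$ onto $\delta(\ug_\Jc)$.
If $\dim C^*(a)<\infty$, regard $\delta_j$ and $\Delta$ as self-adjoint elements of the finite-dimensional $C^*$-algebra $C^*(a)\otimes C^*(a)^{\rm op}$, which acts on $\Jc$ by left and right multiplication.
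Let $R:=f(\Delta)$, where $f$ is a real polynomial equal to $1/\lambda$ at each nonzero point $\lambda$ of the spectrum of $\Delta$.
Then $e:=1-R\Delta$ is a projection and $\sum_j(\delta_je)^*(\delta_je)=e\Delta e=0$, so $\delta_je=0$ for all $j$.
\end{proof}

\subsection{Infinite upper Boyd index}

\begin{proposition}\label{infinite}
If $q_\Jc=\infty$ and \eqref{CR} holds with $\Ic=\Jc$, then $\dim C^*(a)<\infty$.
\end{proposition}

\begin{proof}
Suppose that $\dim C^*(a)=\infty$, and keep the notation of Remark~\ref{expect}.

Case 1: Some integer $n$ equals $n_k$ for infinitely many $k$.
By compactness, for each $\varepsilon>0$ there are two such indices $k\ne l$ with $\|a^{(k)}-a^{(l)}\|<\varepsilon$.
The partial isometry $x$ that identifies $\Lc_k$ with $\Lc_l$ has $\|\delta x\|_\Jc\le\varepsilon\varphi(n)$.
By \eqref{schur}, $\|x\|_{\Jc/\Nc}\ge\varphi(n)$.
This contradicts \eqref{CR}.

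Case 2: $\Hc_0\ne\{0\}$ or $\sup_kn_k=\infty$.
Fix $r\ge1$ and put $m:=(d+1)^r$.
For a unit vector $\xi$, let $V_l(\xi)$ be the span of the images of $\xi$ under the words of length at most $l$ in $a_1,\dots,a_d$.
Thus $\dim V_r(\xi)\le m$.
Let $e_l$ be the projection onto $V_l(\xi)$, and put $f_0:=e_0$, $f_l:=e_l-e_{l-1}$, and
$$
h(\xi):=\frac1r\sum_{l=0}^{r-1}e_l .
$$
Since $a_jV_l(\xi)\subseteq V_{l+1}(\xi)$, we have $[e_l,a_j]=f_la_jf_{l+1}-f_{l+1}a_jf_l$.
The $f_l$ are mutually orthogonal, so $\|\delta_jh(\xi)\|\le2/r$.
Moreover $h(\xi)\xi=\xi$, and both $h(\xi)$ and $\delta_jh(\xi)$ are supported on $V_r(\xi)$.

Next we choose unit vectors $\xi_1,\xi_2,\dots$ for which the spaces $V_r(\xi_i)$ are mutually orthogonal.
If $\Hc_0\ne\{0\}$, we take $\xi_i\in\Hc_0$ orthogonal to $V_{2r}(\xi_1),\dots,V_{2r}(\xi_{i-1})$.
Otherwise we take $\xi_i\in\Lc_{k_i}$, where the $k_i$ are distinct and $n_{k_i}>m$; in this case we also pick unit vectors $\eta_i\in\Lc_{k_i}\ominus V_r(\xi_i)$.

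As $\gamma(m)=1$, there is $\alpha\ge0$ with $\|\alpha\|_\Jc=1$ and $\|D_m\alpha\|_\Jc\le2$.
Then
$$
x:=\sum_i\alpha_ih(\xi_i)\in\Jc,\qquad
\|\delta x\|_\Jc\le\frac{2d}r\|D_m\alpha\|_\Jc\le\frac{4d}r.
$$
Let $y\in\Nc\cap\Jc$.
If $\Hc_0\ne\{0\}$, then $(x-y)\xi_i=\alpha_i\xi_i$, so $\|x-y\|_\Jc\ge1$.
Otherwise, let $W,W'\colon\ell^2\to\Hc$ be the isometries given by $(\xi_i)$ and $(\eta_i)$.
We have $xW'=0$, and $W^*yW=W'^*yW'$ by \eqref{schur}.
Hence
$$
{\rm diag}(\alpha)=W^*(x-y)W-W'^*(x-y)W',
$$
and $\|x-y\|_\Jc\ge1/2$.
In both situations \eqref{CR} gives $1/2\le4Cd/r$, which is false for large $r$.
\end{proof}

\subsection{Finite upper Boyd index}

We first show that a spectral gap is necessary.
The passage from projections to positive operators by integration over spectral projections goes back to Connes \cite{Co76}.

\begin{proposition}\label{necessary}
If $q_\Jc<\infty$ and \eqref{CR} holds with $\Ic=\Jc$, then $a$ has a spectral gap.
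\end{proposition}

\begin{proof}
Let $p$ be a projection of rank $n\ge1$.
For $y\in\Nc\cap\Jc$,
$$
\|p-Ep\|_2^2=\Tr\bigl(p\,(\id-E)(p-y)\bigr)\le2n\mu_n(p-y).
$$
By Lemma~\ref{hardy}(i) and \eqref{CR}, it follows that
\begin{equation}\label{proj1}
\|p-Ep\|_2^2\le2Cn\|\delta p\|_\Jc/\varphi(n).
\end{equation}
Fix $m$ with $2Cd/\gamma(m)\le1/64$, and let $r:=\lfloor n/m\rfloor$.
The operator $\delta_jp$ is a contraction of rank at most $2n$.
The sum of the first $r$ terms of its Schmidt expansion has norm at most $\varphi(r)\le\varphi(n)/\gamma(m)$ in $\Jc$.
The remainder has operator norm $s_{r+1}(\delta_jp)\le(m/n)^{1/2}\|\delta_jp\|_2$.
As $\varphi(2n)\le2\varphi(n)$, we obtain
$$
\|\delta_jp\|_\Jc/\varphi(n)\le1/\gamma(m)+2(m/n)^{1/2}\|\delta_jp\|_2 .
$$
Substituting in \eqref{proj1} gives, with $C_1$ independent of $p$,
\begin{equation}\label{proj2}
\|p-Ep\|_2^2\le\frac n{64}+4C\bigl(dmn\,\Ec(p)\bigr)^{1/2}\le\frac1{32}\Tr p+C_1\Ec(p).
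\end{equation}

Now let $0\le x\in\Fc$, and let $p_t$ be its spectral projection for $(t,\infty)$, so that $x=\int_0^\infty p_t\,\de t$.
For $0<s<t$ we have $p_s\ge p_t$ and $Ep_t\ge0$, whence
$$
\Tr\bigl(p_s(p_t-Ep_t)\bigr)\le\Tr\bigl(p_t(p_t-Ep_t)\bigr)=\|p_t-Ep_t\|_2^2.
$$
Since $\id-E$ is an orthogonal projection on $\Sg_2$,
\begin{equation}\label{layer}
\|x-Ex\|_2^2=2\iint_{0<s<t}\Tr\bigl(p_s(p_t-Ep_t)\bigr)\,\de s\,\de t
\le\int_0^\infty2t\,\|p_t-Ep_t\|_2^2\,\de t.
\end{equation}
Take an orthonormal basis of eigenvectors of $x$, with eigenvalues $\lambda_k$, and let $(b_{kl})$ be the matrix of $a_j$ in this basis.
Then $\int_0^\infty2t\Tr p_t\,\de t=\|x\|_2^2$, and
$$
\int_0^\infty2t\,\|\delta_jp_t\|_2^2\,\de t=\sum_{k,l}|\lambda_k^2-\lambda_l^2|\,|b_{kl}|^2
\le\|\delta_jx\|_2\,\|xa_j+a_jx\|_2\le2\|x\|_2\|\delta_jx\|_2.
$$
So \eqref{proj2} and \eqref{layer} yield $\|x-Ex\|_2^2\le\frac1{32}\|x\|_2^2+2C_1\|x\|_2(d\,\Ec(x))^{1/2}$.
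Therefore
$$
\|x-Ex\|_2\le\tfrac14\|x\|_2+C_2\,\Ec(x)^{1/2}\qquad(0\le x\in\Fc),
$$
with $C_2$ independent of $x$.

For $x\in\Fc^\sa$, comparing matrix entries in an eigenbasis shows that $\Ec(x_\pm)\le\Ec(x)$.
Hence $\|x-Ex\|_2\le\frac12\|x\|_2+2C_2\Ec(x)^{1/2}$, and this extends to $\Sg_2^\sa$ by continuity.
Replacing $x$ by $x-Ex$ gives $\|x-Ex\|_2\le4C_2\Ec(x)^{1/2}$.
Taking real and imaginary parts, we obtain \eqref{gap}.
\end{proof}

The converse is an extrapolation of the Poincar\'e inequality \eqref{gap} to other norms.
For $L_p$ norms, results of this kind are known.
See \cite{Ma97} for graphs, \cite{JW26,GJXZ26} for quantum Markov semigroups and $p\ge2$, and \cite[Th.~3.1]{Tr26} for quantum expanders in the trace norm; the last rests on Ricard's estimates for the Mazur map \cite{Ri15}.
Like \cite{Tr26}, we pass to square roots.
To reach all ideals with $q_\Jc<\infty$, including those not preserved by $E$, we estimate the Ky Fan means one at a time.

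The first lemma is a commutator variant of an inequality of Birman, Koplienko and Solomyak \cite{BKS75}.
We include a proof of the form we need.

\begin{lemma}\label{root}
If $x\in\Kc^\sa$, then $\mu_n(\delta_j(x_+^{1/2}))\le2\mu_n(|\delta_jx|^{1/2})$ for all $j$ and $n$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty\lambda^{\pm1/2}(1+\lambda^2)^{-1}\de\lambda=\pi/\sqrt2$, for real $t$ we have
$$
t_+^{1/2}=\frac1{\pi\sqrt2}\int_0^\infty\frac{t^2+\lambda t}{t^2+\lambda^2}\,\frac{\de\lambda}{\sqrt\lambda}.
$$
With the contractions $r_\lambda^\pm:=x(x\pm\ie\lambda)^{-1}$, this gives the norm convergent integral
$$
x_+^{1/2}=\frac1{\pi\sqrt2}\int_0^\infty\Bigl(\frac{1+\ie}2r_\lambda^++\frac{1-\ie}2r_\lambda^-\Bigr)\frac{\de\lambda}{\sqrt\lambda}.
$$
Now $\delta_jr_\lambda^\pm=\pm\ie\lambda(x\pm\ie\lambda)^{-1}(\delta_jx)(x\pm\ie\lambda)^{-1}$, so
$s_k(\delta_jr_\lambda^\pm)\le\min\{2,s_k(\delta_jx)/\lambda\}$.
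Therefore
$$
\mu_n(\delta_j(x_+^{1/2}))\le\frac1{\pi n}\sum_{k=1}^n\int_0^\infty\min\Bigl\{2,\frac{s_k(\delta_jx)}\lambda\Bigr\}\frac{\de\lambda}{\sqrt\lambda}
=\frac{4\sqrt2}\pi\mu_n(|\delta_jx|^{1/2}),
$$
and $4\sqrt2<2\pi$.
\end{proof}

Define $T_t:=\ee^{-t\Delta}$ and $S_t:=T_t(\id-E)$ on $\Kc$, for $t\ge0$.
The identities $\Delta E=E\Delta=0$ hold on $\Sg_2$, hence on $\Kc$.
So $S_t=T_t-E$ and $S_{s+t}=S_sS_t$.

\begin{lemma}\label{heat}
Suppose that $a$ has a spectral gap.
For each $m\ge1$ there is $t>0$ such that, for all $z\in\Kc$ and $n\ge1$,
$$
\mu_n(z-T_tz)\le2t\sum_j\mu_n(\delta_jz),\qquad
\mu_n(S_tz)\le\frac5m\,\mu_{\lceil n/m\rceil}(z)+2s_{mn}(z).
$$
\end{lemma}

\begin{proof}
The operator $\ee^{-t\delta_j^2}$ is a Gaussian average of the unitary conjugations $\ee^{\ie s\delta_j}$.
By the Lie product formula, $T_t$ is thus a contraction for $\|\cdot\|$, $\|\cdot\|_1$ and each $\mu_n$.
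The first inequality follows, for every $t$, from $z-T_tz=\int_0^tT_s\Delta z\,\de s$.

The norm of $S_t$ is at most $2$ on $\Kc$ and on $\Sg_1$, and at most $\ee^{-\kappa t}$ on $\Sg_2$ by \eqref{gap}.
Choose $t>0$ with $\ee^{-\kappa t}\le m^{-3/2}$, and put $r:=\lceil n/m\rceil$.
Split the Schmidt expansion of $z$ as $z'+z''+z'''$, according to whether the index $k$ satisfies $k\le n/m$, $n/m<k\le mn$, or $k>mn$.
If $n<m$ then $z'=0$, and otherwise $r\le2n/m$.
Hence
$$
\|z'\|_1\le\frac{2n}m\mu_r(z),\qquad\|z''\|_2\le(mn)^{1/2}\mu_r(z),\qquad\|z'''\|\le s_{mn}(z).
$$
By \eqref{kyfan}, the three pieces contribute at most $\frac4m\mu_r(z)$, $\frac1m\mu_r(z)$ and $2s_{mn}(z)$ to $\mu_n(S_tz)$.
\end{proof}

\begin{proposition}\label{sufficient}
If $q_\Jc<\infty$ and $a$ has a spectral gap, then \eqref{CR} holds with $\Ic=\Jc$.
If moreover $p_\Jc>1$, then $\delta(\ug_\Jc)$ is complemented in $(\Jc^\sa)^d$.
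\end{proposition}

\begin{proof}
Since $\gamma(m)\to\infty$, we can fix $m$ with $34\,(450/m+12/\gamma(m))\le1/8$.
Let $t$ be given by Lemma~\ref{heat}.
For $x\in\Jc^\sa$ put
$$
z:=x_+^{1/2},\qquad v:=z-Ez=(z-T_tz)+S_tz.
$$
By Lemmas \ref{root} and \ref{heat},
$$
s_n(v)\le\mu_n(v)\le4t\sum_j\mu_n(|\delta_jx|^{1/2})+\frac5m\,\mu_{\lceil n/m\rceil}(z)+2s_{mn}(z).
$$
Squaring, we get
$$
s_n(v^2)\le48dt^2\sum_j\mu_n(|\delta_jx|^{1/2})^2+\frac{75}{m^2}\,\mu_{\lceil n/m\rceil}(x_+^{1/2})^2+12s_{mn}(x_+).
$$
Lemma~\ref{hardy}(i)--(ii) and $\beta(m)\le m$ now show that $v^2\in\Jc$ and
\begin{equation}\label{v2}
\|v^2\|_\Jc\le288dt^2\|\delta x\|_\Jc+\Bigl(\frac{450}m+\frac{12}{\gamma(m)}\Bigr)\|x\|_\Jc.
\end{equation}
We have $x_+-(Ez)^2=zv+vz-v^2$ and $(z/4\pm4v)^2\ge0$.
Hence
$$
\pm\bigl(x_+-(Ez)^2\bigr)\le\tfrac1{16}x_++17v^2.
$$
By \eqref{order}, the element $(Ez)^2$ of $\Nc$ belongs to $\Jc$.
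Using \eqref{v2} we also obtain
$$
\|x_+\|_{\Jc/\Nc}\le\tfrac18\|x\|_\Jc+34\|v^2\|_\Jc\le\tfrac14\|x\|_\Jc+C'\|\delta x\|_\Jc,
$$
where $C':=34\cdot288\,dt^2$.
Adding the same estimate for $-x$ gives
$$
\|x\|_{\Jc/\Nc}\le\tfrac12\|x\|_\Jc+2C'\|\delta x\|_\Jc.
$$
Replace $x$ by $x-y$ with $y\in(\Nc\cap\Jc)^\sa$.
Only the term $\frac12\|x\|_\Jc$ changes, and its infimum over $y$ is $\frac12\|x\|_{\Jc/\Nc}$.
Thus $\|x\|_{\Jc/\Nc}\le4C'\|\delta x\|_\Jc$ on $\Jc^\sa$, which gives \eqref{CR}.

Suppose in addition that $p_\Jc>1$.
As $s_n(Ex)\le\mu_n(x)$, Lemma~\ref{hardy}(iii) shows that $E$ is bounded on $\Jc$.
So $(S_t)$ is a norm continuous semigroup of operators on $\Jc$.
For each $m$, Lemmas \ref{hardy} and \ref{heat} provide $t>0$ such that the norm of $S_t$ on $\Jc$ is at most $5c_\Jc\beta(m)/m+2/\gamma(m)$.
This bound is less than $1$ for large $m$, so the semigroup decays exponentially.
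Then $R:=\int_0^\infty S_t\,\de t$ is bounded on $\Jc$, commutes with the involution, and satisfies $R\Delta=\id-E$.
Lemma~\ref{finite} applies.
\end{proof}

\section{On the classification of closed orbits}
\label{sec:class}

We now return to two ideals $\Jc$ and $\Ic$ as in Definition~\ref{setting}, and assemble the classification (Theorem~\ref{main}).
The first lemma adapts the shift arguments of \cite[Th.~5.1]{GKMS18} and \cite[Th.~3.14]{BL} to tuples that may have no eigenvectors.

\begin{lemma}\label{compact}
Suppose that the $a_j$ are compact and not all of finite rank.
Then there are $u_n\in\U_\Fc$ and a tuple $b$, not unitarily equivalent to $a$, with $\|u_n\cdot a-b\|_1\to0$.
\end{lemma}

\begin{proof}
Let $\Zc:=\bigcap_j\Ker a_j$.
Since $\Zc^\perp$ is infinite dimensional and the $a_j$ are compact, $\Zc^\perp$ contains an orthonormal sequence $(\xi_k)$ with $\sum_{j,k}\|a_j\xi_k\|<\infty$.
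Let $\Lc$ be its closed span.
Choose an orthonormal sequence $(\eta_k)$ in $\Lc\oplus\Zc$ whose orthogonal complement in that space has dimension different from $\dim\Zc$.
Let $v$ be the partial isometry with $v\xi_k=\eta_k$ that is the identity on $\Zc^\perp\ominus\Lc$ and zero on $\Zc$.
The joint kernel of $b:=(va_jv^*)_j$ is $(\Ran v)^\perp$, so $b$ is not unitarily equivalent to $a$.

Take $u_n\in\U_\Fc$ with $u_n\xi_k=\eta_k$ for $k\le n$, and with $u_n=\one$ on $(\Lc\oplus\Zc)^\perp$.
As $\Ran a_j\subseteq\Zc^\perp$, we have $\|(u_n-v)a_j\|_1\le2\sum_{k>n}\|a_j\xi_k\|\to0$.
Finally, $\|u_na_ju_n^*-va_jv^*\|_1\le2\|(u_n-v)a_j\|_1$.
\end{proof}

\begin{lemma}\label{two}
If some $a_j$ is not in $\CC\one+\Kc$ and \eqref{CR} holds, then $\Jc$ is a closed subspace of $\Ic$.
\end{lemma}

\begin{proof}
The essential spectrum of $a_j$ has at least two points.
So there are $c<c'$ such that the spectral projections $P$ and $Q$ of $a_j$ for $(-\infty,c]$ and $[c',\infty)$ have infinite rank.
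On both $P\Jc Q$ and $P\Ic Q$, the map $\delta_j$ has the bounded inverse $w\mapsto\int_0^\infty\ee^{ta_j}w\,\ee^{-ta_j}\de t$.
Given $w\in P\Jc Q$, write $w=\delta_jx$ with $x\in P\Jc Q$.
Then $w\in\Ic$ because $\delta(\Jc)\subseteq\Ic^d$, and therefore $x\in\Ic$.
Moreover
$$
\|w\|_\Jc\le2\|x\|_{\Jc/\Nc}\le2C\|\delta x\|_\Ic\le4Cd\|x\|_\Ic\le\frac{4Cd}{c'-c}\|w\|_\Ic.
$$
Every element of $\Jc$ has the same singular values as some $w\in P\Jc Q$.
So $\Jc\subseteq\Ic$ and the inclusion is bounded below.
It is continuous by the closed graph theorem.
\end{proof}

For normal $a$ in a proper ideal $\Ic$, part (ii) of the next theorem is the criterion of \cite[Th.~3.16]{BL}.
Closed range for noncompact normal operators is also studied in \cite[\S3]{BL}.
For a single self-adjoint operator, the submanifold criterion in (i) was obtained in \cite{AL10} for $\Jc=\Kc$ and in \cite{ALR10} for $\Jc=\Sg_2$.

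\begin{theorem}\label{main}
Let $a$ be any finite tuple of bounded self-adjoint operators, and let $\Jc$ be any proper symmetrically normed ideal.
\begin{enumerate}[{\rm(i)}]
\item For $\Ic=\Jc$, each of the conditions \eqref{c1}--\eqref{c7} is equivalent to
\begin{equation}\label{star}
\begin{cases}
\dim C^*(a)<\infty &\text{if }q_\Jc=\infty,\\
a\text{ has a spectral gap} &\text{if }q_\Jc<\infty.
\end{cases}
\end{equation}
The orbit is then a closed real analytic submanifold. It splits if $\dim C^*(a)<\infty$ or $p_\Jc>1$.
\item Let $\Ic\subseteq\Bc(\Hc)$ be any symmetrically normed ideal with $\delta(\Jc)\subseteq\Ic^d$.
If all $a_j$ lie in $\CC\one+\Kc$, then each of \eqref{c1}--\eqref{c7} holds if and only if all $a_j$ lie in $\CC\one+\Fc$, and in that case the orbit splits.
Otherwise, each of \eqref{c1}--\eqref{c7} holds if and only if $\Jc$ is a closed subspace of $\Ic$ and \eqref{star} holds.
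\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{equiv}, the seven conditions are all equivalent to \eqref{CR}.

(i) For $q_\Jc=\infty$ use Lemma~\ref{finite} and Proposition~\ref{infinite}.
For $q_\Jc<\infty$ use Propositions \ref{necessary} and \ref{sufficient}.
Analyticity comes from Theorem~\ref{manifold}, and splitting from Lemma~\ref{finite} and Proposition~\ref{sufficient}.

(ii) If all $a_j$ lie in $\CC\one+\Kc$, we may subtract scalars and assume that they are compact.
By Lemma~\ref{compact}, condition \eqref{c1} forces them to have finite rank.
Conversely, assume that they have finite rank, and let $P$ be the projection onto their joint kernel.
Then $\delta x=\delta(x-PxP)$ and $x-PxP\in\Fc$ for every $x\in\Bc(\Hc)$.
So $\delta(\ug_\Jc)=\delta(\ug_\Ic)$, which is closed and complemented by Lemma~\ref{finite} applied to $\Ic$.

In the remaining case, \eqref{CR} forces $\Jc$ to be a closed subspace of $\Ic$, by Lemma~\ref{two}.
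When $\Jc$ is such a subspace, the two norms are equivalent on $\Jc$, and (i) applies.
\end{proof}

\begin{remark}[the full unitary group]
The case $\Jc=\Ic=\Bc(\Hc)$ is the classical one recalled in the introduction.
Suppose that $\Jc=\Bc(\Hc)$ and that the $a_j$ lie in a proper ideal $\Ic$, as allowed in \cite{BL}.
Then each of \eqref{c1}, \eqref{c2} and \eqref{c4}--\eqref{c7} is still equivalent to finite rank.
Indeed, for finite rank the orbit and the range of $\pi_{*\one}$ are the same as for $\Jc=\Kc$.
For infinite rank, \eqref{c1} fails by Lemma~\ref{compact}.
The proof of Lemma~\ref{open} does not use that $\Jc$ is proper, so \eqref{c4}--\eqref{c6} fail as well.
Finally, embedded submanifolds are locally closed, and locally closed orbits of isometric actions are closed \cite[Rem.~3.15]{BL}.
\end{remark}

The next corollary explains why the Boyd index does not appear in the earlier literature.
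It covers all normal operators, essentially normal operators and isometries.

\begin{corollary}\label{typeI}
Suppose that $C^*(a)$ is of type I, and let $\Jc$ be any proper symmetrically normed ideal.
Then \eqref{c1}--\eqref{c7} hold with $\Ic=\Jc$ if and only if $\dim C^*(a)<\infty$.
\end{corollary}

\begin{proof}
By Lemma~\ref{finite} and Theorem~\ref{main}, it suffices to show that \eqref{gap} fails when $\dim C^*(a)=\infty$.
Let $\Lc:=\Hc_0$ if $\Hc_0\ne\{0\}$, and $\Lc:=\bigoplus_k\Lc_k$ otherwise.
This reducing subspace is infinite dimensional.
The image of $C^*(a)$ in the Calkin algebra of $\Lc$ is a nonzero unital algebra of type I, so it has a matrix algebra $M_r(\CC)$ as a quotient.
Let $b$ be the image of $a$ in $M_r(\CC)$.

Voiculescu's theorem \cite{Vo76} states that the identity representation of a separable unital $C^*$-algebra $A\subseteq\Bc(\Lc)$ is approximately unitarily equivalent to $\id\oplus\varrho$, for every unital representation $\varrho$ on a separable space that vanishes on the compact operators in $A$.
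We apply it to the infinite multiple of the representation $a|_\Lc\mapsto b$.
For each $\varepsilon>0$ we get isometries $W_n\colon\CC^r\to\Lc$, $n\ge1$, with mutually orthogonal ranges and $\|a_jW_n-W_nb_j\|\le\varepsilon$.

The operators $x_n:=W_1W_n^*$ satisfy $\|x_n\|_2^2=r$ and $\Ec(x_n)\le4dr\varepsilon^2$.
If $\Lc=\Hc_0$, then $Ex_n=0$.
Otherwise $Ex_n=\sum_kn_k^{-1}\Tr(P_kx_n)P_k$, and
$$
\|Ex_n\|_2^2\le\sum_k\|P_kW_1\|_2^2\,\|P_kW_n\|_2^2\to0
$$
by dominated convergence.
So \eqref{gap} would give $\kappa\le4d\varepsilon^2$ for every $\varepsilon>0$.
\end{proof}

\begin{example}\label{free}
Let $\Gamma=\ZZ*(\ZZ/2\ZZ)$, with generators $g$ and $s$, where $s^2=1$.
Let $\lambda$ be its regular representation on $\Hc=\ell^2(\Gamma)$, and put
$$
c:=2\lambda(g)+\lambda(gs).
$$
Then $c^*c=5+4\lambda(s)$ and $3\lambda(g)=c(2-\lambda(s))$.
Thus $\lambda(g)$ and $\lambda(s)$ are polynomials in $c$ and $c^*$, and $C^*(c)=C_r^*(\Gamma)$ is infinite dimensional.

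The conjugation representation of $\Gamma$ on $\Sg_2$ is a multiple of $\lambda$.
Since $\Gamma$ is not amenable, this representation has no almost invariant vectors \cite[Th.~G.3.2]{BHV08}.
Hence $\|x\|_2\le C(\|[x,\lambda(g)]\|_2+\|[x,\lambda(s)]\|_2)$ on $\Sg_2$, and the Leibniz rule shows that $c$ has a spectral gap.
By Theorem~\ref{main}, $\Oc_\Jc(c)$ is a closed submanifold of $c+\Jc$ exactly when $q_\Jc<\infty$.
For instance, this holds for $\Sg_p$ with $1\le p<\infty$, while for $\Kc$ and the Macaev ideal the orbit is meagre in itself.
\end{example}

Theorem~\ref{main} and this example identify the ideals for which the classical criterion survives.

\begin{corollary}
For a proper symmetrically normed ideal $\Jc$, the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item Every $c\in\Bc(\Hc)$ whose orbit $\Oc_\Jc(c)$ is closed in $c+\Jc$ generates a finite-dimensional $C^*$-algebra.
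\item $q_\Jc=\infty$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{T}
Let $\Gamma$ be a group generated by $g_1,\dots,g_r$, and let $\Jc$ be a proper symmetrically normed ideal with $q_\Jc<\infty$.
Then $\Gamma$ has property {\rm(T)} if and only if, for every unitary representation $\varrho$ on $\Hc$, the $\U_\Jc$-orbit of $(\varrho(g_i))_i$ is closed in $(\varrho(g_i))_i+\Jc^r$.
\end{corollary}

\begin{proof}
Let $a$ consist of the real and imaginary parts of the $\varrho(g_i)$.
Property (T), applied to the conjugation representation on $\Sg_2$, gives \eqref{gap}.
If $\Gamma$ does not have property (T), then by the theorem of Bekka and Valette \cite{BV93} it has a unitary representation with almost invariant vectors and no nonzero finite-dimensional subrepresentation.
We may take it on a separable space.
For this representation $\Nc=\{0\}$, and the rank-one projections onto almost invariant vectors violate \eqref{gap}.
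Now apply Theorem~\ref{main}(i).
\end{proof}

For $\Ic=\Jc$, Theorem~\ref{main} shows that every closed orbit splits when $q_\Jc=\infty$ or $p_\Jc>1$.
We have not decided the splitting question for the remaining ideals, the first of which is the trace class.

\begin{problem}
Suppose that $a$ has a spectral gap and $\dim C^*(a)=\infty$.
Must the closed submanifold $\Oc_{\Sg_1}(a)$ of $a+(\Sg_1^\sa)^d$ split?
\end{problem}

\end{document}
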